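\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\xb}{{\bar x}}
\newcommand{\yb}{{\bar y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
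\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Functorial tropicalization of logarithmic schemes: a pointwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ulirsch's theorems that a fine and saturated logarithmic scheme over a trivially valued field has a functorial tropicalization map, and that in the logarithmically smooth case this map is Thuillier's retraction onto the skeleton. The map and its section are each given by one formula on strictly henselian local rings. A single lemma on associated graded rings shows that the section is well defined, continuous, and agrees with Thuillier's construction. The proof uses no Kato fans, no Artin fans and no descent of skeletons, and monodromy needs no separate treatment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

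A logarithmic structure on a scheme $X$ singles out a class of functions that behave like monomials. To tropicalize a valuation is to remember only its values on these functions. In \cite{Uli17} Ulirsch turns this idea into a continuous map from the analytic space $X^\beth$ to an extended generalized cone complex. He proves that the map is functorial and that, for logarithmically smooth $X$, it is the retraction onto the skeleton constructed by Thuillier \cite{Thu07}.

His construction passes through Kato fans. These exist only in the absence of monodromy, so the general case is reached in stages, with the help of Thuillier's structure theorems for skeletons. In this article we prove both results directly and in full generality by working at geometric points.

The article is organized as follows. Section \ref{sec_overview} states the results and compares the proof with earlier work. Section \ref{sec_monoids} contains the algebraic lemma on which the argument rests. Section \ref{sec_log} defines the cone complex, and Section \ref{sec_analytic} recalls the space $X^\beth$. The theorems are proved in Section \ref{sec_trop}. Section \ref{sec_comparison}, which is not used in the proofs, checks that our complex and our map are those of \cite{Uli17}.

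\section{Overview and statement of the main results}\label{sec_overview}

Let $k$ be any field, with the trivial absolute value. Logarithmic schemes are fine and saturated, locally of finite type over $k$, and defined in the \'etale topology. We write $\alpha\colon M_X\to\calO_X$ for the structure map and $\Mbar_X=M_X/\calO_X^\ast$. An \'etale $X$-scheme carries the logarithmic structure pulled back from $X$.

Put $\Rbar_{\geq0}=[0,\infty]$. A \emph{valuation} on a $k$-algebra $A$ is a map $v\colon A\to\Rbar_{\geq0}$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\geq\min\{v(a),v(b)\}$. It vanishes on all units. For $A$ of finite type, $(\Spec A)^\beth$ is the space of valuations on $A$.

\subsection{Historical background: toric varieties and toroidal embeddings}

Let $P$ be a toric monoid, that is, a fine and saturated monoid with $P^{gp}$ torsion-free. Set $Z_P=\Spec k[P]$ and $\sigmabar_P=\Hom(P,\Rbar_{\geq0})$. A valuation $v$ on a $k[P]$-algebra restricts to the element $v|_P\colon p\mapsto v(\chi^p)$ of $\sigmabar_P$. This is the local tropicalization of Popescu-Pampu and Stepanov \cite{PPS13}. Conversely, $u\in\sigmabar_P$ defines the monomial valuation
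\[
j(u)\Big(\sum a_p\chi^p\Big)=\min\{u(p)\mid a_p\neq0\}
\]
on $k[P]$. Thuillier's retraction of $Z_P^\beth$ is $\bfp_{Z_P}(v)=j(v|_P)$.

A logarithmically smooth $X$ is a toroidal embedding. It is covered by \emph{toric charts}, that is, by pairs of strict \'etale morphisms $X\xleftarrow{\delta}U\xrightarrow{\gamma}Z_P$ with $P$ toric. Thuillier defines $\bfp_X\colon X^\beth\to X^\beth$ by lifting $\bfp_{Z_P}$ along $\gamma$ and descending along $\delta$, so that
\begin{equation}\label{eq_Thuillier}
\gamma^\beth\circ\bfp_U=\bfp_{Z_P}\circ\gamma^\beth
\qquad\text{and}\qquad
\delta^\beth\circ\bfp_U=\bfp_X\circ\delta^\beth .
\end{equation}
The \emph{skeleton} $\frakS(X)$ is the image of $\bfp_X$. See \cite[Section 3]{Thu07} and the summary in \cite[Section 7.3]{ACMUW}.

\subsection{Tropicalization of logarithmic schemes}

To every logarithmic scheme $X$ we attach a generalized cone complex $\Sigma_X$ (Definition \ref{def_complex}) and a continuous map $\trop_X\colon X^\beth\to\Sigmabar_X$ to its canonical extension (Definition \ref{def_trop} and Proposition \ref{prop_trop}). The following are Theorems 1.1 and 1.2 of \cite{Uli17}.

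\begin{theorem}\label{thm_functorial}
The assignment $X\mapsto\Sigma_X$ extends to a functor from logarithmic schemes to generalized cone complexes. For every morphism $f\colon X\to X'$ the following square commutes:
\[
\begin{CD}
X^\beth @>\trop_X>> \Sigmabar_X\\
@Vf^\beth VV @VV\Sigmabar(f)V\\
(X')^\beth @>\trop_{X'}>> \Sigmabar_{X'}
\end{CD}
\]
\end{theorem}

\begin{theorem}\label{thm_skeleton}
Let $X$ be logarithmically smooth over $k$. There is a homeomorphism $J_X\colon\Sigmabar_X\to\frakS(X)$ with
\[
\trop_X\circ J_X=\id\qquad\text{and}\qquad J_X\circ\trop_X=\bfp_X .
\]
\end{theorem}

The proof also describes $\bfp_X$ without charts.

\begin{corollary}\label{cor_minimum}
Let $X$ be logarithmically smooth, let $W=\Spec A$ be open in $X$, and let $v\in W^\beth$. Then $\bfp_X(v)$ is the pointwise smallest valuation on $A$ that has the same image under $\trop_X$ as $v$.
\end{corollary}

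\subsection{The main idea of the proof}

Let $\xb$ be a geometric point of $X$, with strictly henselian local ring $\calO_\xb$. A valuation on $\calO_\xb$ restricts to a homomorphism $u\colon\Mbar_\xb\to\Rbar_{\geq0}$. This restriction is $\trop_X$, and it is visibly functorial. In the other direction, given $u$, let $I_t\subseteq\calO_\xb$ be the ideal generated by all $\alpha(m)$ with $m\in M_\xb$ and $u(m)\geq t$, and put
\begin{equation}\label{eq_section}
\nu_{\xb,u}(a)=\sup\{t\in\R_{\geq0}\mid a\in I_t\}.
\end{equation}
This is the obvious lower bound for all valuations that restrict to $u$. It will be $J_X$.

If $X$ is logarithmically smooth, the graded ring of the filtration $(I_t)$ is a domain, so $\nu_{\xb,u}$ is a valuation. This domain is algebraic over the corresponding graded ring of $k[P]$ for any toric chart, and this forces $\nu_{\xb,u}$ to be the \emph{only} valuation above $j(u)$. Uniqueness then gives the gluing of $J_X$, its continuity, and the comparison with $\bfp_X$.

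\subsection{Relation to earlier work}

\subsubsection{}
The proof in \cite{Uli17} develops Kato fans and their equivalence with cone complexes, constructs a characteristic morphism for schemes without monodromy, and then passes to \'etale colimits. Theorem \ref{thm_skeleton} is proved there in three stages: toric, Zariski and \'etale. The second stage quotes Thuillier's theorem that a small toric chart induces a homeomorphism of skeletons \cite[Proposition 3.7]{Thu07}. The third quotes his presentation of $\frakS(X)$ as a colimit \cite[Proposition 3.31]{Thu07}. The later treatment by Artin fans \cite{Uli19} also relies on Thuillier's results at this point.

None of these steps is needed here. From \cite{Thu07} we take only the defining relations \eqref{eq_Thuillier}, in order to know which map is meant by $\bfp_X$. Even the existence of continuous maps satisfying these relations is reproved (Remark \ref{rem_existence}). Thuillier's homotopy from the identity to $\bfp_X$ is not part of the two theorems, and we neither use nor reprove it.

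\subsubsection{}
Several ingredients are borrowed. The pointwise definition of $\Sigma_X$ and its functoriality are due to Gross and Siebert \cite[Appendix B]{GS13}; for the \'etale version see \cite[Appendix C]{ACGS}. Our centered charts are a variant of the small neighborhoods of \cite{ACP15,Uli17}, and testing continuity on an \'etale cover follows \cite[Lemma 6.1.3]{ACP15}. It is classical that a filtration whose graded ring is a domain defines a valuation; see \cite{Tei03} for graded rings in valuation theory.

Monomial valuations are usually constructed by expansions in completed local rings, as in \cite{JM12} for simple normal crossings and in \cite{BM19} for Zariski logarithmically regular models. Their minimality is well known for simple normal crossings, and skeletons are described through extremal points of tropical fibers in \cite{GRW17}. Our contribution is the proof itself, and in particular the reduction of all of Theorem \ref{thm_skeleton}, including monodromy and the points at infinity, to Lemma \ref{lemma_key}.

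\section{Monoids, cones, and monomial valuations}\label{sec_monoids}

\subsection{Monoids and cones}

We recall some standard facts; see \cite{Ful93}. A fine and saturated monoid $P$ defines a rational polyhedral cone $\sigma_P=\Hom(P,\R_{\geq0})$ with lattice $\Hom(P^{gp},\mathbb Z)$. Its extension $\sigmabar_P=\Hom(P,\Rbar_{\geq0})$ carries the topology of pointwise convergence.

A \emph{face} of $P$ is a submonoid $F$ such that $p+q\in F$ implies $p,q\in F$. There are finitely many faces, they are fine and saturated, and the smallest is the unit group $P^\ast$. The group $P^{gp}/F^{gp}$ is free, and $\sigma_{P/F}$ is the face of $\sigma_P$ consisting of the $u$ that vanish on $F$. If $P$ is toric, then $k[F]$ is a normal domain.

\subsection{Generalized cone complexes}

A \emph{face morphism} of cones is an isomorphism onto a face, which may be the whole target. A \emph{generalized cone complex} $\Sigma$ is a topological space presented as the colimit of a diagram of face morphisms; see \cite[Section 2.6]{ACP15} and \cite[Section 3.5]{Uli17}. As in the latter reference, the diagram may be infinite. One can adjoin all faces, and the maps induced between them, without changing the colimit.

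A morphism $\Sigma\to\Sigma'$ is a continuous map whose restriction to each cone of $\Sigma$ factors through an integral linear map to a cone of $\Sigma'$. The \emph{canonical extension} $\Sigmabar$ is the colimit of the extended cones.

\subsection{Extending monomial valuations}

Let $P$ be toric, let $u\in\sigmabar_P$, and let $A$ be a $k[P]$-algebra. For $t\in\R_{\geq0}$ let $A_{\geq t}$ and $A_{>t}$ be the ideals of $A$ generated by the $\chi^p$ with $u(p)\geq t$ and with $u(p)>t$, respectively. Put
\[
\nu_u(a)=\sup\{t\mid a\in A_{\geq t}\}
\qquad\text{and}\qquad
\gr A=\bigoplus_{t\in\R_{\geq0}}A_{\geq t}/A_{>t}.
\]
For $A=k[P]$ we have $\nu_u=j(u)$.

\begin{lemma}\label{lemma_key}
Suppose that $A$ is a filtered colimit of \'etale $k[P]$-algebras and that $A_0=A/A_{>0}$ is a domain. Then $\nu_u$ is a valuation, and it is the unique valuation on $A$ that pulls back to $j(u)$ on $k[P]$.
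\end{lemma}

\begin{proof}
Since $P$ is finitely generated, $u$ takes finitely many values in each bounded interval. Hence $\nu_u(a)=t<\infty$ if and only if $a\in A_{\geq t}\setminus A_{>t}$. In that case $a$ has a nonzero \emph{initial form} of degree $t$ in $\gr A$.

Write $B=k[P]$, and consider the faces $F=u^{-1}(0)$ and $G=u^{-1}(\R_{\geq0})$ of $P$. Then $\gr B=k[G]$, and $B$ acts on it through $B/B_{>0}=k[F]$. Since $A$ is flat over $B$, and hence $A_0$ is flat over $k[F]$, we obtain
\begin{equation}\label{eq_graded}
\gr A=A\otimes_B\gr B=A_0\otimes_{k[F]}k[G]\ \subseteq\ A_0\otimes_{k[F]}k[P^{gp}].
\end{equation}
As $P^{gp}/F^{gp}$ is free, the last ring is a Laurent polynomial ring over a localization of $A_0$. It contains $A_0\neq0$, so it is a domain, and so is $\gr A$. Thus $\nu_u(ab)=\nu_u(a)+\nu_u(b)$ when both terms on the right are finite. The remaining case and the other axioms are immediate, so $\nu_u$ is a valuation.

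By the first equality in \eqref{eq_graded}, $\gr A$ is a filtered colimit of \'etale algebras over the domain $\gr B$. It is flat and nonzero, so $\gr B\to\gr A$ is injective. This says that $\nu_u$ pulls back to $j(u)$. Moreover $\gr A$ is algebraic over $\gr B$, because \'etale algebras over the fraction field of $\gr B$ are finite. So every nonzero element of $\gr A$ divides a nonzero element of $\gr B$, namely the constant term of an equation of least degree.

Now let $v$ be any valuation on $A$ that pulls back to $j(u)$. Since $v\geq0$, we have $v\geq t$ on $A_{\geq t}$ and $v>t$ on $A_{>t}$. Therefore $v\geq\nu_u$, and there is a homomorphism of graded rings
\[
\theta\colon\gr A\longrightarrow\bigoplus_{t\in\R_{\geq0}}\{v\geq t\}/\{v>t\}.
\]
It is injective on $\gr B$, because $v=j(u)$ on $B$. By the divisibility just noted, $\theta$ is injective. Applying it to initial forms gives $v(a)=\nu_u(a)$ whenever $\nu_u(a)<\infty$. Together with $v\geq\nu_u$, this proves $v=\nu_u$.
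\end{proof}

\section{Logarithmic structures and cone complexes}\label{sec_log}

\subsection{Charts and specializations}

Let $X$ be a logarithmic scheme. A \emph{chart} $(U,P)$ consists of an \'etale morphism $\delta\colon U\to X$ and a homomorphism $P\to\Gamma(U,M_X)$, with $P$ fine and saturated, that induces the logarithmic structure of $U$. We write $\chi^p\in\calO(U)$ for the function defined by $p$. For a geometric point $\yb$ of $U$ with image $y$ we have
\[
\Mbar_\yb=P/F_y,\qquad\text{where }F_y=\{p\in P\mid\chi^p(y)\neq0\}.
\]
The chart thus identifies $\sigma_\yb=\Hom(\Mbar_\yb,\R_{\geq0})$ with a face of $\sigma_P$, and $\sigmabar_\yb$ with a subset of $\sigmabar_P$.

A \emph{specialization} $\yb\rightsquigarrow\xb$ of geometric points of $X$ is an $X$-morphism $\Spec\calO_\yb\to\Spec\calO_\xb$. Equivalently, it is a compatible choice of lifts of $\yb$ to all \'etale neighborhoods of $\xb$. One exists whenever $x$ lies in the closure of $y$. It induces maps $\mathcal F_\xb\to\mathcal F_\yb$ that are natural in the \'etale sheaf $\mathcal F$; see \cite[Expos\'e VIII, Section 7]{SGA4}. In a chart around $\xb$, the map $\Mbar_\xb\to\Mbar_\yb$ is the projection $P/F_x\to P/F_y$. Its dual $\sigma_\yb\to\sigma_\xb$ is therefore an inclusion of faces of $\sigma_P$.

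\begin{definition}\label{def_complex}
The generalized cone complex of $X$ is $\Sigma_X=\varinjlim\sigma_\xb$, where the colimit runs over geometric points and specializations. We write $\iota_\xb\colon\sigmabar_\xb\to\Sigmabar_X$ for the canonical maps.
\end{definition}

Geometric points with the same image in $X$ are isomorphic in this diagram, so it is equivalent to a small one.

\subsection{Centered charts}

For a chart $(U,P)$ and a face $F$ of $P$, let $V_F\subseteq U$ be the closed subscheme cut out by the $\chi^p$ with $p\notin F$. Its points are the $y$ with $F_y\subseteq F$.

\begin{definition}
A chart $(U,P)$ is \emph{centered} at a geometric point $\xb$ of $U$ if $U$ is affine, $F_x=P^\ast$, and every irreducible component of every $V_F$ contains $x$. In this case $\sigmabar_\xb=\sigmabar_P$.
\end{definition}

\begin{lemma}\label{lemma_centered}
\textup{(i)} Any chart around $\xb$ becomes centered at $\xb$ after shrinking $U$ and localizing $P$.

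\textup{(ii)} If $(U,P)$ is centered at $\xb$, then for every geometric point $\yb$ of $U$ the map $\iota_\yb$ is the restriction of $\iota_\xb$ to $\sigmabar_\yb\subseteq\sigmabar_P$.
\end{lemma}

\begin{proof}
(i) Pass to an affine neighborhood of $x$ on which the $\chi^p$ with $p\in F_x$ are invertible, and replace $P$ by $P+F_x^{gp}$. Remove the finitely many irreducible components of the $V_F$ that miss $x$. Then pass to an affine neighborhood again.

(ii) Let $\eta$ be the generic point of an irreducible component of $V_{F_y}$ through $y$. Then $F_\eta\subseteq F_y$ because $\eta\in V_{F_y}$, and $F_\eta\supseteq F_y$ because $\eta$ specializes to $y$. By assumption $\eta$ also specializes to $x$. Choose specializations $\bar\eta\rightsquigarrow\yb$ and $\bar\eta\rightsquigarrow\xb$ in $U$. The first gives $\iota_\yb=\iota_{\bar\eta}$, and the second shows that $\iota_{\bar\eta}$ is a restriction of $\iota_\xb$.
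\end{proof}

\subsection{Logarithmically smooth schemes}

Suppose that $X$ is logarithmically smooth over $k$. By Kato's criterion \cite[Theorem 3.5]{Kat89}, every geometric point has a chart $(U,P)$ such that $U\to\Spec k[P]$ is \'etale and the torsion subgroup $T$ of $P^{gp}$ has order invertible in $k$. Write $P=P'\oplus T$. Then $k[P]$ is \'etale over $k[P']$, so $(U,P')$ is a toric chart. The operations in Lemma \ref{lemma_centered}(i) preserve toric charts. Hence every geometric point of $X$ is the center of a centered toric chart.

\section{Non-Archimedean analytification -- a reminder}\label{sec_analytic}

We recall the space $X^\beth$ from \cite[Section 1]{Thu07}. For $W=\Spec A$ of finite type over $k$, the space $W^\beth$ of valuations is closed in $(\Rbar_{\geq0})^A$, so it is compact and Hausdorff. In general $X^\beth$ is glued from the $W^\beth$ for the affine open subsets $W\subseteq X$. A map out of $X^\beth$ is continuous if it is continuous on each $W^\beth$. A valuation on $\calO_\xb$ defines a point of $X^\beth$, by pullback to any affine neighborhood of $x$.

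Every point of $X^\beth$ is represented by a $k$-morphism $\phi\colon\Spec R\to X$. Here $R$ is the valuation ring of an algebraically closed extension of $k$, for a real valuation $\val$ that is trivial on $k$. Two morphisms represent the same point exactly when they agree over a common valued extension. The continuous map $f^\beth$ is given by $\phi\mapsto f\circ\phi$.

Monic polynomials over $R$ split into linear factors, so $R$ is strictly henselian. The closed point of $\Spec R$ thus defines a geometric point $\bar s$ of $X$, and $\phi$ lifts uniquely to every \'etale neighborhood of $\bar s$. This gives a homomorphism $\phi^\#\colon\calO_{\bar s}\to R$. It also shows that $\bigsqcup U_i^\beth\to X^\beth$ is surjective for every \'etale cover $\{U_i\to X\}$.

\section{Constructing the tropicalization map}\label{sec_trop}

\subsection{Tropicalization via geometric points}

\begin{definition}\label{def_trop}
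Let $v\in X^\beth$ be represented by $\phi\colon\Spec R\to X$, with closed point $\bar s$. Define $u_\phi\in\sigmabar_{\bar s}$ by $u_\phi(m)=\val(\phi^\#\alpha(m))$ for $m\in M_{\bar s}$, and set
\[
\trop_X(v)=\iota_{\bar s}(u_\phi).
\]
\end{definition}

Extending the valued field replaces $\bar s$ by a canonically isomorphic geometric point and does not change $u_\phi$. So $\trop_X$ is well defined.

\begin{proposition}\label{prop_trop}
If $(U,P)$ is a chart centered at $\xb$, then
\begin{equation}\label{eq_local}
\trop_X(\delta^\beth v)=\iota_\xb(v|_P)\qquad\text{for all }v\in U^\beth .
\end{equation}
The map $\trop_X$ is continuous.
\end{proposition}

\begin{proof}
Represent $v$ by $\phi\colon\Spec R\to U$. The inclusion $\sigmabar_{\bar s}\subseteq\sigmabar_P$ sends $u_{\delta\circ\phi}$ to $v|_P$, so \eqref{eq_local} follows from Lemma \ref{lemma_centered}(ii).

Cover an affine open $W\subseteq X$ by finitely many centered charts $U_i\to W$. The map $\bigsqcup U_i^\beth\to W^\beth$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Its composite with $\trop_X$ is continuous by \eqref{eq_local}. So $\trop_X$ is continuous on $W^\beth$.
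\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_functorial}]
The stalks of $f^\flat\colon f^{-1}\Mbar_{X'}\to\Mbar_X$ give integral linear maps
\[
\sigma_\xb\longrightarrow\sigma_{f(\xb)},\qquad u\longmapsto u\circ f^\flat_\xb ,
\]
and the same formula extends them to $\sigmabar_\xb$. A specialization $\yb\rightsquigarrow\xb$ induces a specialization $f(\yb)\rightsquigarrow f(\xb)$. The maps above commute with the corresponding face morphisms, because $f^\flat$ is a morphism of sheaves. Passing to colimits defines $\Sigma(f)$ and $\Sigmabar(f)$. They respect identities and composition, since the $f^\flat_\xb$ do. Finally, $f^\flat$ is compatible with the structure maps $\alpha$, so $u_{f\circ\phi}=u_\phi\circ f^\flat_{\bar s}$. This is the commutativity of the square.
\end{proof}

\subsection{Skeletons of logarithmically smooth schemes}

In this subsection $X$ is logarithmically smooth. Recall the functions $\nu_{\xb,u}$ of \eqref{eq_section}, whose definition involves no chart.

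\begin{proposition}\label{prop_lift}
Let $(U,P)$ be a toric chart centered at $\xb$, with $U=\Spec A$.

\textup{(i)} For each $u\in\sigmabar_P$ there is exactly one point $J_U(u)\in U^\beth$ with $\gamma^\beth J_U(u)=j(u)$. The map $J_U\colon\sigmabar_P\to U^\beth$ is continuous.

\textup{(ii)} For each geometric point $\yb$ of $U$ and each $u\in\sigmabar_\yb\subseteq\sigmabar_P$, the function $\nu_{\yb,u}$ is a valuation on $\calO_\yb$, and it pulls back to $J_U(u)$ on $A$.
\end{proposition}

\begin{proof}
(i) Let $F=u^{-1}(0)$. The scheme $\Spec(A/A_{>0})=V_F$ is \'etale over $\Spec k[F]$, hence normal. It contains $x$, since $F_x=P^\ast\subseteq F$, and all of its irreducible components pass through $x$. It is therefore integral, and Lemma \ref{lemma_key} gives existence and uniqueness.

The graph of $J_U$ is $\{(u,v)\mid j(u)=\gamma^\beth v\}$. It is closed, because $j$ and $\gamma^\beth$ are continuous and $Z_P^\beth$ is Hausdorff. A map into a compact space with closed graph is continuous.

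(ii) Since $u$ vanishes on $F_y$, we have $y\in V_F$. The ring $C=\calO_\yb$ is a filtered colimit of \'etale $k[P]$-algebras. Its quotient $C/C_{>0}$ is the strict henselization of $V_F$ at $\yb$, which is a normal local ring and hence a domain. Up to units, every element of $M_\yb$ comes from $P$, so $I_t=C_{\geq t}$. By Lemma \ref{lemma_key}, $\nu_{\yb,u}$ is a valuation that pulls back to $j(u)$. Its pullback to $A$ is then $J_U(u)$, by the uniqueness in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_skeleton}]
Let $J_\xb\colon\sigmabar_\xb\to X^\beth$ send $u$ to the point defined by the valuation $\nu_{\xb,u}$. Choose a toric chart $(U,P)$ centered at $\xb$. By Proposition \ref{prop_lift}, $J_\xb=\delta^\beth\circ J_U$, and this map is continuous. A specialization $\yb\rightsquigarrow\xb$ lifts $\yb$ to $U$, and the same proposition shows that $J_\yb$ is the restriction of $J_\xb$. So the $J_\xb$ induce a continuous map $J_X\colon\Sigmabar_X\to X^\beth$.

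For $u\in\sigmabar_P$ we have $J_U(u)|_P=u$. Hence \eqref{eq_local} gives
\[
\trop_X\big(J_X(\iota_\xb u)\big)=\trop_X\big(\delta^\beth J_U(u)\big)=\iota_\xb u ,
\]
so $\trop_X\circ J_X=\id$. In particular $\trop_X$ is surjective, and $J_X$ is a homeomorphism onto its image.

Let $v\in U^\beth$. By \eqref{eq_Thuillier}, the point $\bfp_U(v)$ lies above $\bfp_{Z_P}(\gamma^\beth v)=j(v|_P)$. By uniqueness it equals $J_U(v|_P)$. Therefore
\[
\bfp_X(\delta^\beth v)=\delta^\beth J_U(v|_P)=J_X\big(\iota_\xb(v|_P)\big)=J_X\big(\trop_X(\delta^\beth v)\big).
\]
As $\xb$ varies, the $U^\beth$ cover $X^\beth$, so $\bfp_X=J_X\circ\trop_X$. Since $\trop_X$ is surjective, $J_X$ and $\bfp_X$ have the same image, which is $\frakS(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_minimum}]
Represent $v$ by $\phi\colon\Spec R\to W$. The valuation $\val\circ\phi^\#$ restricts to $u_\phi$, so it is at least $\nu_{\bar s,u_\phi}$. Pulling back to $A$ gives $\bfp_X(v)\in W^\beth$ and $v\geq\bfp_X(v)$. By Theorem \ref{thm_skeleton}, $\bfp_X(v)$ has the same tropicalization as $v$. Any $v'\in W^\beth$ with this tropicalization satisfies $v'\geq\bfp_X(v')=\bfp_X(v)$.
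\end{proof}

\begin{remark}\label{rem_existence}
The construction of $J_X$ and the identity $\trop_X\circ J_X=\id$ do not use \eqref{eq_Thuillier}. Both $J_X$ and $\trop_X$ are defined on strict henselizations, so the continuous retractions $J_X\circ\trop_X$ commute with all strict \'etale morphisms. For $X=Z_P$ the identity is a toric chart, centered at any point of the closed orbit, and the retraction is $v\mapsto j(v|_P)$. Thus these retractions satisfy \eqref{eq_Thuillier}, and the last paragraph of the proof of Theorem \ref{thm_skeleton} shows that no other maps do.
\end{remark}

\section{Comparison with Ulirsch's construction}\label{sec_comparison}

In \cite[Section 6.2]{Uli17} the complex of $X$ is the colimit $\Sigma'_X=\varinjlim\sigma_{P_U}$ over the \emph{small} \'etale $X$-schemes $U$, where $P_U=\Gamma(U,\Mbar_X)$. The tropicalization map is induced by the maps $v\mapsto v|_{P_U}$ on the spaces $U^\beth$.

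Here we call a Zariski logarithmic scheme $U$ small if $P_U\to\Mbar_U$ lifts locally to a chart, and the locus where $P_U\to\Mbar_\yb$ is bijective is nonempty, connected, and the only closed stratum. The strata are the connected components of the loci on which the face $F_y\subseteq P_U$ is constant. Uniqueness of the closed stratum is left implicit in \cite{Uli17}, where it is used in Sections 6.2 and 6.3. Remark \ref{rem_small} shows that it is needed.

\begin{proposition}
There is a canonical isomorphism $\Sigma'_X\cong\Sigma_X$ of generalized cone complexes that identifies the two tropicalization maps.
\end{proposition}

\begin{proof}
Let $U$ be small. If $y$ specializes to $y'$ in $U$, then $\iota_\yb$ is a restriction of $\iota_{\yb'}$, both being defined on subsets of $\sigmabar_{P_U}$. So $\iota_\yb$ is constant along each stratum. A stratum that is not closed has a point specializing to one with strictly smaller $F_y$. After finitely many such steps we reach the closed stratum. Its points therefore define a single map $\sigmabar_{P_U}\to\Sigmabar_X$ that restricts to every $\iota_\yb$. These maps are compatible with morphisms $V\to U$, as one sees at a point of the closed stratum of $V$. They define a morphism $\Sigma'_X\to\Sigma_X$.

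Conversely, let $(U,P)$ be centered at $\xb$. The specializations in the proof of Lemma \ref{lemma_centered}(ii) show that a section of $\Mbar_U$ is determined by its germ at $\xb$, and that every stratum has $x$ in its closure. Hence $P_U=P/P^\ast=\Mbar_\xb$, and $U$ is small with closed stratum $V_{P^\ast}$. Such $U$ are cofinal among the \'etale neighborhoods of $\xb$. So the map $\sigma_\xb=\sigma_{P_U}\to\Sigma'_X$ is independent of $U$, and it is the restriction of $\sigma_{P_V}\to\Sigma'_X$ for every small neighborhood $V$ of $\xb$. These maps are therefore compatible with specializations and define the inverse morphism. The two tropicalization maps agree by \eqref{eq_local}.
\end{proof}

\begin{remark}\label{rem_small}
Give $U=\Spec k[a,b,c]$ the logarithmic structure of the simple normal crossings divisor with components
\[
c=0,\qquad c=a(a-1),\qquad (1-a)b=1 .
\]
Then $P_U=\mathbb N^3$, and $P_U\to\Mbar_\yb$ is bijective only at the point $(0,1,0)$. The line $\{a=1,\ c=0\}$ is a second closed stratum. If $U$ counted as small, we would have $\Sigma'_U=\R_{\geq0}^3$. The lines $\{a=c=0\}$ and $\{a=1,\ c=0\}$ give two distinct cones of the skeleton with the same image in $\R_{\geq0}^3$, so Theorem \ref{thm_skeleton} would fail for $\Sigma'_U$. Definition \ref{def_complex} keeps these two cones apart without any extra condition.
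\end{remark}

\end{document}
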